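# Sharp bounds for permutation conjugacy length in relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín and Sale bounded the permutation conjugacy length function of a relatively hyperbolic group, for a special generating set, by twice that of the peripheral subgroups plus a constant. We replace this inequality by a formula that is exact up to an additive constant, for words that are geodesic except possibly for their last letter. The coefficient 2 becomes 1 when the peripheral subgroups are torsion-free, while in general no choice of generating set lowers it. We also prove a version for every generating set and for arbitrary words, with an optimal logarithmic error. Finally, we answer a question of Antolín and Sale: boundedness of the function depends on the generating set.

## 1. Introduction

### Definitions

Generating sets are finite and symmetric, and omit 1. Write $\ell(u)$ for the length of a word and $|g|=|g|_X$ for the length of an element. Suppose that words $u,v$ represent conjugate elements of $G=\langle X\rangle$. Put
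$$\mathrm{cl}(u,v)=\min\{|w|:w^{-1}uw=v\},\qquad \mathrm{pcl}(u,v)=\min_{u',v'}\mathrm{cl}(u',v'),$$
where $u',v'$ range over the cyclic permutations of $u,v$.

The maximum of $\mathrm{cl}(u,v)$ subject to $\ell(u)+\ell(v)\le n$ is $\mathrm{CLF}_{G,X}(n)$. The maximum of $\mathrm{pcl}(u,v)$ depends on which words are allowed.

| Function | Words allowed |
|---|---|
| $\mathrm{PCL}_{G,X}$ | geodesic words |
| $\mathrm{PCL}^+_{G,X}$ | *almost geodesic* words: a geodesic followed by at most one letter |
| $\mathrm{PCL}^\lambda_{G,X}$ | *$\lambda$-quasi-geodesic* words: every subword $w$ has $\ell(w)\le\lambda(\lvert w\rvert+1)$ |
| $\mathrm{PCL}^\infty_{G,X}$ | all words |

Empty maxima are 0. A cyclic permutation of $u$ is conjugate to $u$ by an element of length at most $\ell(u)/2$, so
$$\mathrm{PCL}\le \mathrm{PCL}^+\le \mathrm{PCL}^2\le \mathrm{PCL}^\infty\le \mathrm{CLF}\le \mathrm{PCL}+n/2. \tag{1}$$
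We write $f\preceq g$ if $f(n)\le Cg(Cn)+C$ for some $C$, and $f\asymp g$ if $f\preceq g\preceq f$.

From now on, $G$ is finitely generated and hyperbolic relative to $H_1,\dots,H_m$, where $m\ge0$. An element is *parabolic* if it is conjugate into some $H_i$. Given generating sets $Y_i$ of the $H_i$, put
$$\Pi(n)=\max_i \mathrm{PCL}_{H_i,Y_i}(n),$$
and define $\Pi^+,\Pi^\lambda,\Pi^\infty$ likewise.

### Previous results

For hyperbolic groups, PCL is bounded [AS, Proposition 3]; see also [Ol, Proposition 60] and [BH, III.Γ.2.11]. Cyclically geodesic words in relatively hyperbolic groups were treated by Bumagin [Bu] and by Antolín and Ciobanu [AC].

The best general result I know is that of Antolín and Sale [AS, Theorem 1]. It states that there *exists* a generating set $X$, with $Y_i=X\cap H_i$ generating $H_i$, such that
$$\mathrm{PCL}_{G,X}(n)\le 2\,\Pi(n)+K. \tag{2}$$
They ask whether PCL can be bounded for one generating set and unbounded for another [AS, Question 2.6]. Recent work on conjugator length, such as [GMO], [Va] and the survey [BRS], mainly concerns the growth type of CLF. I know of no later improvement of (2) and no earlier answer to the question.

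### New results

Call $(s,t)$, with $s\in H_i\setminus\{1\}$ and $t\in H_j\setminus\{1\}$, a *fused pair* if $s,t$ are conjugate in $G$ and either $i\ne j$ or they are not conjugate in $H_i$. The indices are part of the data. Elements of a fused pair have finite order (Lemma 4.1). Define
$$\Phi^+(n)=\max\big\{\mathrm{pcl}_{H_i,Y_i}(u,s)+\mathrm{pcl}_{H_j,Y_j}(v,t)\big\}.$$
Here $(s,t)$ ranges over fused pairs of letters $s\in Y_i$, $t\in Y_j$. The words $u,v$ are almost geodesic on $Y_i,Y_j$, are conjugate to $s,t$ in $H_i,H_j$ respectively, and satisfy $\ell(u)+\ell(v)\le n$. Since $u,v$ are nonempty, $\Phi^+\le2\Pi^+$. Define $\Phi$ in the same way using geodesic words.

**Theorem A (exact formula).** For every generating set $X_0$ of $G$ there is $R$ with the following property. Let $Y_i\subset H_i\setminus\{1\}$ be any finite symmetric sets containing all nontrivial elements of $H_i$ of $X_0$-length at most $R$. Put $X=X_0\cup\bigcup_iY_i$. Then $X\cap H_i=Y_i$ generates $H_i$, and
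$$\mathrm{PCL}^+_{G,X}(n)=\max\{\Pi^+(n),\Phi^+(n)\}+O(1).$$
In particular, if there are no fused pairs, for example if the $H_i$ are torsion-free, then
$$\mathrm{PCL}_{G,X}(n)\le \mathrm{PCL}^+_{G,X}(n)=\Pi^+(n)+O(1).$$
Moreover, $\mathrm{PCL}_{G,X}\ge\max\{\Pi,\Phi\}-O(1)$. This is an equality up to $O(1)$ if each $(H_i,Y_i)$ has the falsification by fellow traveller property (FFTP).

If each $H_i$ has FFTP for some generating set, then such $Y_i$ exist [AC, §3].

**The superscript $+$.** Inequality (2) is printed with $\Pi$. Its proof, however, replaces a geodesic by a peripheral word $U=u_3U_1$, which is a geodesic followed by a word of bounded length [AS, Lemma 5.6]. It then applies $\Pi$ to $U$, although $U$ is not shown to be geodesic. So that argument also needs the peripheral function on words slightly more general than geodesics. Theorem A shows that one extra letter suffices, and it uses the same class of words on both sides.

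I do not know whether $\Pi^+$ can always be replaced by $\Pi$ in the upper bound for $\mathrm{PCL}_{G,X}$. It can under FFTP. Also, if there are no fused pairs and $\Pi(n)/n\to\infty$, then Theorem A and (1) give $\mathrm{PCL}_{G,X}(n)/\Pi(n)\to1$.

**Theorem B (all generating sets, all words).** Let $X$ and $Y_i$ be arbitrary generating sets of $G$ and $H_i$. There is $K$ such that the following hold for all $\lambda\ge1$, where $\Lambda=\log_2(2\lambda)$.

1. If $\lambda$-quasi-geodesic words $u,v$ represent conjugate non-parabolic elements, then $\mathrm{pcl}(u,v)\le K\Lambda$.
2. For all $n$,
$$\mathrm{PCL}^\lambda_{G,X}(n)\le K\,\Pi^{K\lambda\Lambda}(Kn)+K\Lambda,\qquad \Pi^\lambda(n)\le K\,\mathrm{PCL}^{K\lambda}_{G,X}(Kn)+K.$$
3. $\Pi^\infty\preceq \mathrm{PCL}^\infty_{G,X}\preceq\Pi^\infty+\log n$.

For fixed $\lambda$, boundedness in part 1 is essentially contained in [AS, Lemma 2.5 and §5]. The logarithmic dependence on $\lambda$ is new.

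Finitely generated finite-by-abelian groups have centre of finite index, and hence bounded CLF. So **if the $H_i$ are finite-by-abelian, as for limit groups, then $\mathrm{PCL}_{G,X}$ is bounded for every generating set, and $\mathrm{PCL}^\infty_{G,X}=O(\log n)$.** This includes non-symmetric monoid generating sets, whose geodesics are uniform quasi-geodesics over $X\cup X^{-1}$.

The last two theorems show that these results are sharp.

**Theorem C.** There is a finitely generated group $G$, hyperbolic relative to one subgroup $H$, with the following property. For every generating set $X$ with $\langle X\cap H\rangle=H$, every $\theta<2$ and every $K$, there are infinitely many $n$ with
$$\mathrm{PCL}_{G,X}(n)>\theta\,\mathrm{CLF}_{H,X\cap H}(n)+K.$$

Thus $\Phi^+$ cannot be omitted from Theorem A, and no choice of symmetric generating set lowers the coefficient in (2) for this group.

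**Theorem D.** Let $\Sigma$ be a closed orientable hyperbolic surface group and let $H=\Sigma\times\mathbb Z$.

1. $\mathrm{PCL}^\infty_\Sigma\asymp\log n$, and the bound in Theorem B(1) has the optimal order for $\Sigma$.
2. $H$ has generating sets $X,Y$ with $\mathrm{PCL}^+_{H,X}$ bounded and $\mathrm{PCL}_{H,Y}\asymp\log n$.
3. $G=H*\mathbb Z$ has a generating set $X'$ with $X'\cap H=X$ and $\mathrm{PCL}_{G,X'}$ unbounded.

Part 2 answers [AS, Question 2.6]. Part 3 shows that neither (2) nor Theorem A holds for all generating sets, which is why quasi-geodesics appear in Theorem B.

## 2. Tools

Fix a generating set $X$. Unless stated otherwise, paths lie in the Cayley graph $\Gamma(G,X)$ and **distances are measured in $d=d_X$**. When measuring distances, we identify a path with its set of vertices.

Let $\hat\Gamma$ be the Cayley graph over the disjoint union of the alphabets $X$ and $H_i\setminus\{1\}$. Write $[x,y]$ for any geodesic of $\hat\Gamma$ from $x$ to $y$. A *peripheral coset* is a coset $P=xH_i$, together with its index $i$. A *$P$-edge* is an edge of $\hat\Gamma$ with endpoints in $P$ and label in the alphabet $H_i\setminus\{1\}$. A geodesic $[x,y]$ has at most one $P$-edge. An element $g$ is parabolic exactly when $gP=P$ for some $P$.

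We use two results of Osin. There are constants $\nu,D\ge1$ such that:

**(T)** Every vertex on a side of a geodesic triangle in $\hat\Gamma$ is within $d$-distance $\nu$ of a vertex on another side. This is [O1, Theorem 3.26]; see [OV, §2] for arbitrary $X$.

**(Q)** If one side of a geodesic quadrilateral in $\hat\Gamma$ is a $P$-edge and the other sides contain no $P$-edge, then the endpoints of that edge are at $d$-distance at most $D$. This is a case of [O2, Proposition 3.2].

By subdivision, (T) holds with constant $k\nu$ for polygons with at most $2^k+1$ sides.

Let $\pi_P:G\to P$ be a nearest-point projection for the metric of $\hat\Gamma$. The stabiliser of $P$ acts freely on $G$, so we may choose $\pi_P$ equivariant under it. The following properties are standard; compare [Si].

**Lemma 2.1.** Write $\pi=\pi_P$.

(a) If some $[x,y]$ has no $P$-edge, then $d(\pi x,\pi y)\le D$.

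(b) The map $\pi$ is $D$-Lipschitz, so $d(x,\pi x)\le(D+1)d(x,P)$. For each peripheral coset $Q\ne P$, the set $\pi(Q)$ has diameter at most $D$.

(c) If $d(\pi x,\pi y)>D$, or if $y\in P$, then every $[x,y]$ has a vertex within $D$ of $\pi x$.

(d) On $H_i$, the metric $d$ is bi-Lipschitz equivalent to any word metric of $H_i$.

*Proof.* For (a), assume $\pi x\ne\pi y$. The geodesics $[x,\pi x]$ and $[y,\pi y]$ have no $P$-edges, so (Q) applies to the $P$-edge joining $\pi x$ to $\pi y$. For (b), apply (a) to $X$-edges and to $Q$-edges.

For (c), if $[x,y]$ has a $P$-edge, apply (a) to the part preceding that edge. If it has none, then (a) and the hypothesis force $y\in P$, and $y$ is the required vertex.

For (d), project a geodesic from 1 to $h\in H_i$. This writes $h$ as a product of $|h|$ elements of $H_i$ of length at most $D$. ∎

The next proof combines Frink's chain argument [Fr] with the estimate used for Floyd lengths of quasi-geodesics; compare [Ka], [Ge].

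**Lemma 2.2.** There is an integer $c\ge1$, depending only on $\nu$, such that if $\alpha$ is a $\lambda$-quasi-geodesic path from $x$ to $y$, then every vertex $o$ of $[x,y]$ satisfies $d(o,\alpha)\le c\log_2(2\lambda)$.

*Proof.* Put $\vartheta=2^{-1/(2\nu)}$. Let $\rho(a,b)$ be the maximum of $\vartheta^{d(o,[a,b])}$ over all choices of $[a,b]$. By (T),
$$\rho(a,b)\le\sqrt2\max\{\rho(a,z),\rho(z,b)\}\quad\text{for all }z.\tag{3}$$

We claim that for every sequence $x_0,\dots,x_n$ with $n\ge1$,
$$\rho(x_0,x_n)\le2S,\qquad\text{where } S=\sum_{i=1}^n\rho(x_{i-1},x_i).$$
Let $j$ be the first index at which the partial sum exceeds $S/2$. Cut the sequence at $x_{j-1}$ and $x_j$. The first and last pieces each have sum at most $S/2$. By induction, each of the at most three nontrivial pieces has endpoints with $\rho\le S$. Two applications of (3) prove the claim.

Assume $x\ne y$, and apply the claim to the vertices $x_i$ of $\alpha$. Since $\rho(x,y)=1$ and consecutive vertices are adjacent in $\hat\Gamma$, we get
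$$1\le4\sum_i\vartheta^{d(o,x_i)}.$$
At most $\lambda(2k+1)+1\le2\lambda(k+1)$ indices have $d(o,x_i)=k$, because the first and last such vertices are at distance at most $2k$. With $r=d(o,\alpha)$, this gives
$$1\le8\lambda\sum_{k\ge r}(k+1)\vartheta^k\le c'\lambda\,\vartheta^{r/2},$$
where $c'$ depends only on $\nu$. Take logarithms. ∎

In particular, $[x,y]$ lies within $c$ of every geodesic of $\Gamma(G,X)$ from $x$ to $y$. Together with Lemma 2.1(c), this gives
$$d(x,y)\ge d(x,\pi_Px)+d(\pi_Px,y)-2(c+D)\qquad(y\in P).\tag{4}$$

A *$g$-path* is a path from some vertex $x$ to $gx$. Every word representing a conjugate of $g$ labels a $g$-path. The cyclic permutation starting at a vertex $a$ of that path represents $a^{-1}ga$. Hence, if $u,v$ label $g$-paths $\alpha,\beta$, then
$$\mathrm{pcl}(u,v)=\min_{z\in C_G(g)}d(\alpha,z\beta).\tag{5}$$
We call $d(a,ga)=|a^{-1}ga|$ the *displacement* of $a$. It is a 2-Lipschitz, $\langle g\rangle$-invariant function of $a$.

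## 3. Two periodic paths

The following is the main geometric step. As in [AS], we consider a shortest connection between two paths. Minimising in the word metric, rather than in $\hat\Gamma$, lets us treat elements of every type together.

**Lemma 3.1.** There is $C$ with the following property. Let $g,x,y\in G$, and put
$$A=\bigcup_{k\in\mathbb Z}g^k[x,gx],\qquad B=\bigcup_{k\in\mathbb Z}g^k[y,gy].$$
If $d(A,B)>C$, then some vertex of $[y,gy]$ either has displacement at most $C$ or lies within $C$ of a $g$-invariant peripheral coset.

*Proof.* Put
$$r=5\nu+2c,\qquad r'=r+2D+2rD+3\nu,\qquad C=2r'+2c.$$
Choose $a\in A$ and $b\in B$ with $d(a,b)=d(A,B)$. After translating by a power of $g$, we have $b\in[y,gy]$. Assume $d(b,gb)>C$; we find an invariant coset near $b$.

By (T), the geodesic $[a,ga]$ lies within $\nu$ of $A$, and $[b,gb]$ lies within $\nu$ of $B$. Let $\sigma=[a,b]$. For $s\in\sigma$, Lemma 2.2 and minimality give
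$$d(a,s)+d(s,b)\le d(a,b)+2c\le d(a,s)+d(s,B)+2c.$$
Since $B$ is $g$-invariant, it follows that
$$d(s,g^kb)\le d(s,B)+2c\qquad\text{for all }s\in g^k\sigma.\tag{6}$$

Each vertex of $[b,gb]$ is within $2\nu$ of $\sigma$, $[a,ga]$ or $g\sigma$. The second case would give $d(A,B)\le4\nu$. So, by (6), each vertex is within $r$ of $b$ or of $gb$.

Thus $[b,gb]$ has an edge from $b_1$ to $b_2$ with $d(b_1,b)\le r$ and $d(b_2,gb)\le r$. Since $d(b_1,b_2)>C-2r\ge1$, this is a $P$-edge for some $P$. It remains to show that $gP=P$.

Suppose not. The points $q_1=g^{-1}b_1$ and $q_2=g^{-1}b_2$ lie in $g^{-1}P\ne P$, and $d(q_2,b_1)\le2r$. By Lemma 2.1(b),
$$d(\pi_Pq_1,b_1)\le D+2rD.$$
By Lemma 2.1(c), some vertex of $[q_1,b_2]$ is therefore within $r+2D+2rD$ of $b$. Complete $[q_1,b_2]$ to a heptagon with the sides
$$[q_1,g^{-1}b],\quad g^{-1}\sigma,\quad g^{-1}[a,ga],\quad[a,ga],\quad g\sigma,\quad[gb,b_2].$$
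Then $b$ is within $r'$ of one of these six sides.

- The first and last sides lie within $r+c$ of $g^{-1}b$ and $gb$ respectively, by Lemma 2.2. This case gives $d(b,gb)\le r'+r+c\le C$.
- For the sides $g^{\pm1}\sigma$, inequality (6) gives $d(b,gb)\le2r'+2c=C$.
- The two middle sides give $d(A,B)\le r'+\nu\le C$.

Each case is a contradiction. ∎

**Proof of Theorem B(1).** Let $u,v$ label $g$-paths starting at $x,y$, with $g$ non-parabolic. We find $a\in[x,gx]$ and $b\in[y,gy]$ such that $\mathrm{cl}(a^{-1}ga,b^{-1}gb)$ is uniformly bounded.

If $d(A,B)\le C$, there are such $a,b$ with $d(a,g^kb)\le C$ for some $k$, and the bound is $C$. Otherwise, Lemma 3.1 and its symmetric version give $a,b$ of displacement at most $C$, and the bound is $\mathrm{CLF}_{G,X}(2C)$. By Lemma 2.2, the points $a,b$ lie within $c\Lambda$ of the respective $g$-paths. Hence $\mathrm{pcl}(u,v)\le2c\Lambda+O(1)$. ∎

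**Lemma 3.2.** For each $E$ there is $C_E$ with the following property. If $g$ is parabolic and $x\in G$, then there is a $g$-invariant peripheral coset $P$ such that either

(i) $d(\pi_Px,\pi_P(gx))>E$, or

(ii) some $b\in[x,gx]$ satisfies $d(b,gb)\le C_E$ and $d(b,P)\le C_E$.

*Proof.* Suppose (i) fails for every invariant coset. Projecting $x$ to one of them gives a point $y$ of displacement at most $E$. By Lemma 2.2, all vertices of $[y,gy]$ have displacement at most $3E+2c$.

Apply Lemma 3.1 with $x$ and $y$ interchanged. Either $[x,gx]$ has a vertex $b$ of displacement at most $3E+2c+2C$, or it has a vertex $b$ within $C$ of an invariant coset $Q$.

In the second case, $b$ cuts $[x,gx]$ into two parts, one of which has no $Q$-edge. So $\pi_Qb$ is within $D$ of $\pi_Qx$ or $g\pi_Qx$, both of which have displacement at most $E$. Hence $b$ has displacement at most $E+2D+2(D+1)C$.

In both cases, $b^{-1}gb$ belongs to a finite set of parabolic elements depending only on $E$. Choose an invariant coset $P'$ for each element of this set, once and for all. Then $P=bP'$ satisfies (ii) for a suitable $C_E$. ∎

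## 4. Conjugators between peripheral elements

Let $\mathrm{cl}_i$ and $\mathrm{pcl}_i$ be defined using only conjugators in $H_i$, still measured by their $X$-length.

**Lemma 4.1.**

(a) If $h,h'$ are conjugate in $H_i$, then $\mathrm{cl}(h,h')=\mathrm{cl}_i(h,h')+O(1)$.

(b) If $(h,h')\in H_i\times H_j$ is fused, then $h$ has finite order, and $h,h'$ are conjugate in $H_i,H_j$ respectively to elements of length at most $D$.

(c) Fix a fused pair $(s,t)\in H_i\times H_j$. For all $H_i$-conjugates $h$ of $s$ and $H_j$-conjugates $h'$ of $t$,
$$\mathrm{cl}(h,h')=\mathrm{cl}_i(h,s)+\mathrm{cl}_j(h',t)+O(1).$$

*Proof.* Let $h\in H_i$, $h'\in H_j$ and $w^{-1}hw=h'$. Suppose $i\ne j$ or $w\notin H_i$. Then $P=H_i$ and $Q=wH_j$ are distinct $h$-invariant cosets. Put
$$p=\pi_Pw\in H_i,\qquad z=\pi_Qp,\qquad q=z^{-1}w\in H_j.$$
By equivariance, all the points $h^kp$ lie in $\pi_P(Q)$, and all the points $h^kz$ lie in $\pi_Q(P)$. Both sets have diameter at most $D$. So $h$ has finite order, and
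$$|p^{-1}hp|\le D,\qquad|qh'q^{-1}|=|z^{-1}hz|\le D.$$
This proves (b). Applying (4) to $P$ and then to $Q$ gives
$$|w|\ge|p|+d(p,w)-2(c+D)\ge|p|+|q|-4(c+D).\tag{7}$$

For (a), let $w$ be a shortest conjugator. We may assume $w\notin H_i$. The elements $p^{-1}hp$ and $qh'q^{-1}$ are conjugate in $H_i$ and lie in a fixed finite set. So they have a conjugator of bounded length in $H_i$. Thus
$$\mathrm{cl}_i(h,h')\le|p|+|q|+O(1)\le|w|+O(1).$$

For (c), the same finiteness gives $\mathrm{cl}_i(h,s)\le|p|+O(1)$ and $\mathrm{cl}_j(h',t)\le|q|+O(1)$. Now use (7). The reverse inequalities in (a) and (c) are immediate. ∎

Let $U,V$ be words whose letters lie in $H_i,H_j$, representing nontrivial $G$-conjugate elements. Apply Lemma 4.1 to their cyclic permutations and take minima. If $i=j$ and $U,V$ are conjugate in $H_i$, then
$$\mathrm{pcl}(U,V)=\mathrm{pcl}_i(U,V)+O(1).\tag{8}$$
Otherwise $U,V$ are conjugate in $H_i,H_j$ to the entries of one of finitely many fused pairs $(s,t)$. Regarding $s,t$ as single letters, we have
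$$\mathrm{pcl}(U,V)=\mathrm{pcl}_i(U,s)+\mathrm{pcl}_j(V,t)+O(1).\tag{9}$$

## 5. Proof of Theorem B

Each coset $P=xH_i$ carries a copy $\Gamma_P$ of $\Gamma(H_i,Y_i)$. An *$L$-shadow* of a $g$-path $\alpha$ is a path in $\Gamma_P$ from some $p$ to $gp$, for a $g$-invariant coset $P$, all of whose vertices are within $L$ of $\alpha$.

Suppose $g$-paths labelled $u,v$ have $L$-shadows labelled $U,V$. Every cyclic permutation of $U$ is conjugate to one of $u$ by an element of length at most $L$, and likewise for $V$. Therefore
$$\mathrm{pcl}(u,v)\le\mathrm{pcl}(U,V)+2L.\tag{10}$$

**Lemma 5.1.** Let $g\ne1$ be parabolic and let $\alpha$ be a $\lambda$-quasi-geodesic $g$-path. Then $\alpha$ has an $O(\Lambda)$-shadow of length $O(\ell(\alpha))$ that is $O(\lambda\Lambda)$-quasi-geodesic in $\Gamma_P$. The constants are independent of $g,\alpha,\lambda$.

*Proof.* Let $x_0,\dots,x_n=gx_0$ be the vertices of $\alpha$. Apply Lemma 3.2 with $E=D$, and write $\pi=\pi_P$.

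In case (ii), take a $\Gamma_P$-geodesic from $\pi b$ to $g\pi b$. It has bounded length, and lies within $O(\Lambda)$ of $\alpha$ by Lemma 2.2.

In case (i), put $t_0=0$. Let $t_{k+1}$ be the first $t>t_k$ with $d(\pi x_t,\pi x_{t_k})>D$, as long as one exists. The process stops at some $t_N$ with $1\le N\le n$. Write $p_k=\pi x_{t_k}$. Consecutive terms of
$$p_0,\dots,p_{N-1},gp_0$$
are at distance at most $3D$. Join them by geodesic segments in $\Gamma_P$. This gives a path $\bar\alpha$ made of $N$ segments of bounded length.

By Lemmas 2.1(c) and 2.2, for each $k<N$ there is $s_k\in[t_k,t_{k+1}]$ with
$$d(x_{s_k},p_k)\le L:=D+c\Lambda.$$
Hence $\bar\alpha$ is an $O(\Lambda)$-shadow. For $j<k<N$,
$$k-j-1\le s_k-s_j\le\lambda\big(d(p_j,p_k)+2L+1\big).$$
A subpath of $\bar\alpha$ from segment $j$ to segment $k$ has length $O(k-j+1)$, and its endpoints are at bounded distance from $p_j$ and $p_k$. With Lemma 2.1(d), this gives the quasi-geodesic bound. ∎

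The first inequality of Theorem B(2) is trivial for the identity and follows from B(1) for non-parabolic elements. For the remaining elements, combine Lemma 5.1 with (10), (8), (9) and Lemma 2.1(d). In (9), replace each of the finitely many elements $s,t$ by a fixed geodesic word on $Y_i,Y_j$. This changes each term by $O(1)$.

For the second inequality, let $U,V$ be $\lambda$-quasi-geodesic words on $Y_i$ that are conjugate in $H_i$. Replace each letter by a fixed word on $X$. By Lemma 2.1(d), the resulting words $u,v$ are $O(\lambda)$-quasi-geodesic, and their lengths grow by at most a constant factor. Every cyclic permutation of $u$ or $v$ is conjugate to one of $U$ or $V$, respectively, by an element of bounded length. So $\mathrm{pcl}(U,V)\le\mathrm{pcl}(u,v)+O(1)$. Now apply (8) and Lemma 2.1(d).

Every word of length at most $n$ is $n$-quasi-geodesic. Taking $\lambda=n$ in B(2) gives B(3). ∎

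## 6. Proof of Theorem A

In this section, $d_0$ is the metric of $X_0$, and $\nu,D,c$ are the constants of Section 2 **for $X_0$**. Put
$$D'=(6c+5)D,\qquad R=2D'+D.$$
Let $X$ be as in the theorem, and let $d=d_X\le d_0$. Enlargements of this kind were used in [AC].

Passing from $X_0$ to $X$ only adds parallel edges to $\hat\Gamma$. We may therefore use the same projections for both sets. Property (T) holds for $X$ with the same $\nu$, so Lemma 2.2 holds for $X$ with the same $c$.

For $i\ne j$, elements of $H_i\cap H_j$ have $X_0$-length at most $D$, by Lemma 2.1(b). Hence $X\cap H_i=Y_i$.

Fix $P=xH_i$ and write $\pi=\pi_P$. Call an edge of $\Gamma(G,X)$ *outer* if its endpoints are not both in $P$. An outer edge either has label in $X_0$ or lies in a peripheral coset other than $P$. So its endpoints $y,z$ satisfy
$$d_0(\pi y,\pi z)\le D.\tag{11}$$
It follows that $\pi$ sends adjacent vertices to equal or adjacent vertices. Thus $Y_i$ generates $H_i$, the map $\pi$ is 1-Lipschitz for $d$, and $\Gamma_P$ is isometrically embedded. In particular, $\mathrm{pcl}_i=\mathrm{pcl}_{H_i,Y_i}$.

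**Lemma 6.1.**

(a) A geodesic of $\Gamma(G,X)$ with both endpoints in $P$ lies in $P$.

(b) If a geodesic $\gamma$ from $x$ to $y$ consists of outer edges, then $d_0(\pi x,\pi y)\le D'$.

*Proof.* Since $R\ge2D$, inequality (11) shows that a path of $k$ outer edges with endpoints in $P$ has its endpoints at $d$-distance at most $\lceil k/2\rceil$. An excursion from $P$ has $k\ge2$, so it is not geodesic. This proves (a).

For (b), consider first a subpath of $\gamma$ that stays at distance greater than $c$ from $P$. By Lemma 2.2, a $\hat\Gamma$-geodesic joining its endpoints misses $P$. So the projections of those endpoints are at $d_0$-distance at most $D$.

We may therefore assume that $\gamma$ comes within $c$ of $P$. Let $x',y'$ be its first and last vertices that do so, and put $k=d(x',y')$. Extend the subpath between them by shortest paths to $P$. The result has at most $k+2c$ edges, all outer. Hence
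$$k\le2c+\lceil(k+2c)/2\rceil,$$
which gives $k\le6c+1$. This middle part moves the projection by at most $kD$ in $d_0$. Each of the two remaining parts moves it by at most $2D$. The total is at most $D'$. ∎

**Lemma 6.2.** Let $g\ne1$ be parabolic. Every almost geodesic $g$-path $\alpha$ has an almost geodesic $O(1)$-shadow of length at most $\ell(\alpha)$.

*Proof.* Write $\alpha$ as a geodesic $\gamma$ from $x$ to $y$, followed by one edge from $y$ to $gx$. Apply Lemma 3.2 for $X$ with $E=1$.

In case (ii), Lemma 2.2 gives a vertex $b'$ of $\alpha$ with bounded displacement and at bounded distance from $P$. A geodesic from $\pi b'$ to $g\pi b'$ is an $O(1)$-shadow. Its length is at most $d(b',gb')\le\ell(\alpha)$.

In case (i), we have $d(\pi x,\pi(gx))>1$. Then $\gamma$ meets $P$. Otherwise all edges of $\alpha$ would be outer, giving $d_0(\pi x,\pi(gx))\le D'+D\le R$, and hence $d(\pi x,\pi(gx))\le1$.

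By Lemma 6.1(a), the intersection $\gamma\cap P$ is a subpath, say from $p$ to $q$. If the last edge of $\alpha$ is not outer, then $x,y\in P$, and $\alpha$ is its own shadow. Otherwise, Lemma 6.1(b) and (11) give
$$d_0(q,gp)\le d_0(q,\pi y)+d_0(\pi y,\pi(gx))+d_0(g\pi x,gp)\le D'+D+D'=R.$$
So $q$ and $gp$ are equal or adjacent in $\Gamma_P$. The geodesic $\gamma\cap P$, followed by at most one edge, is the required shadow. ∎

**Upper bound.** Let $u,v$ be conjugate almost geodesic words with $\ell(u)+\ell(v)\le n$. If they represent 1, then $\mathrm{pcl}(u,v)=0$. If they are non-parabolic, then $\mathrm{pcl}(u,v)=O(1)$ by Theorem B(1) with $\lambda=2$.

Otherwise, Lemma 6.2 gives almost geodesic shadows with labels $U,V$ and $\ell(U)+\ell(V)\le n$. By Lemma 4.1(b) for $X_0$, the pair $(s,t)$ in (9) can be chosen to consist of letters of $Y_i,Y_j$. Now (8), (9) and (10) give
$$\mathrm{pcl}(u,v)\le\max\{\Pi^+(n),\Phi^+(n)\}+O(1).$$

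**Lower bounds.** Since $H_i$ is isometrically embedded, its geodesic and almost geodesic words remain so in $G$. There are finitely many fused pairs of letters, so the error in (9) is uniform over them. Thus (8) and (9) give
$$\mathrm{PCL}^+_{G,X}\ge\max\{\Pi^+,\Phi^+\}-O(1),\qquad \mathrm{PCL}_{G,X}\ge\max\{\Pi,\Phi\}-O(1).$$

**The FFTP case.** FFTP says that every non-geodesic path uniformly fellow travels a shorter path with the same endpoints. An almost geodesic exceeds the distance between its endpoints by at most 2. So at most two applications of FFTP turn each shadow into a geodesic $O(1)$-shadow that is no longer. The upper bound then holds with $\Pi,\Phi$ in place of $\Pi^+,\Phi^+$. ∎

## 7. Proof of Theorem C

We use a central extension of a lamplighter group, in the manner of P. Hall [Ha]. For related constructions of groups with prescribed conjugator length, see [Va] and its references. Notation in this section is local.

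### The groups

Put $n_1=10$, $L_k=n_k^2$ and $n_{k+1}=L_k^2$. Let $V$ be the $\mathbb F_2$-vector space with basis $e_j,f_j$ for $j\in\mathbb Z$. Let $Z$ be the one with basis $c_0,c_1,\dots$. Define a bilinear map $\psi:V\times V\to Z$ by
$$\psi(f_j,f_{j+n_k})=\psi(e_j,e_{j+L_k})=c_k\qquad(k\ge1),$$
with value 0 on all other ordered pairs of basis vectors. Let $N=V\times Z$, with product
$$(x,z)(y,z')=(x+y,\ z+z'+\psi(x,y)).$$
Conjugating $(x,z)$ by $(y,z')$ adds $\omega(x,y):=\psi(x,y)+\psi(y,x)$ to $z$.

Let $H=N\rtimes\langle a\rangle$, where $a$ increases the indices of the $e_j,f_j$ by one and fixes $Z$. Let $\sigma:H\to\mathbb Z$ be the exponent of $a$. The subgroup $Z$ is central and $c_k=[f_0,f_{n_k}]$ for $k\ge1$. So $H=\langle a,e_0,f_0,c_0\rangle$.

The involutions $e_0$ and $e_0c_0$ are not conjugate in $H$, since conjugation in $H$ preserves their $c_0$-coordinates. Put
$$G=\langle H,\tau\mid\tau^{-1}e_0\tau=e_0c_0\rangle.$$
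This is an HNN extension over finite subgroups, so it is hyperbolic relative to $H$ [Bo]. The pair $(e_0,e_0c_0)$ is fused.

Let $X$ be any generating set of $G$ such that $Y=X\cap H$ generates $H$. Put
$$\mu=\max\sigma(Y),\qquad\mu'=\sup_{1\ne h\in H}\frac{\sigma(h)}{|h|_X}.$$
Then $1\le\mu\le\mu'<\infty$, by Lemma 2.1(d). We use three elementary observations.

**(E1)** A word over a fixed finite subset of $H$ can be *expanded*, by moving all powers of $a$ to the right, into a product of elements $e_j,f_j,c_0$ followed by a power of $a$. The indices $j$ contributed by a letter are within $O(1)$ of the value of $\sigma$ on the preceding prefix.

**(E2)** A vector in $V$ with indices in $[-M,M]$, where $M\ge1$, has a lift to $N$ of $Y$-length $O(M)$.

**(E3)** Fix $h\in H$ with $\sigma(h)>0$. Modulo $Z$, we have $e_j=h^qe_rh^{-q}$ with $|q|\le|j|/\sigma(h)$ and $|r|<\sigma(h)$, and similarly for $f_j$. Consequently
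$$|c_k|_X\le4n_k|h|_X/\sigma(h)+O(1).$$
Taking $h\in Y$ with $\sigma(h)=\mu$ also shows that $e_j$ has a lift of $Y$-length at most $2|j|/\mu+O(1)$.

### Two estimates

**Lemma 7.1.** Every $w\in H$ conjugating $e_0$ to $e_0c_k$ has $|w|_X\ge2L_k/\mu'-O(1)$.

*Proof.* Such a $w$ lies in $N$, and its image in $V$ involves $e_{L_k}$ or $e_{-L_k}$. Project an $X$-geodesic from 1 to $w$ to $H$. The projected sequence has steps of bounded length. By (E1), some vertex $x$ of the geodesic has $|\sigma(\pi_Hx)|\ge L_k-O(1)$. By (4),
$$|w|_X=d(1,x)+d(x,w)\ge d(1,\pi_Hx)+d(\pi_Hx,w)-O(1)\ge2L_k/\mu'-O(1).\qquad∎$$

**Lemma 7.2.** Fix $A>0$. As $k\to\infty$,
$$\mathrm{CLF}_{H,Y}(An_k)\le2L_k/\mu+O(n_k).$$
If $A<4/\mu$, then $\mathrm{CLF}_{H,Y}(An_k)=O(n_k)$.

*Proof.* Let $g,h$ be conjugate in $H$, with $|g|_Y+|h|_Y\le An_k$. Choose $M=O(n_k)$ bounding $|\sigma(g)|$ and the absolute values of all indices in the expansions of geodesic words for $g,h$. Take $k$ large. Central factors of a conjugator do not matter, so write a conjugator as $w=(y,0)a^r$.

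Suppose $\sigma(g)=t\ne0$. After multiplying $w$ by a power of $g$, we may assume $|r|<|t|\le M$. The conjugacy equation modulo $Z$ shows that the sum of $y$ and its shift by $t$ has indices in $[-2M,2M]$. Considering the smallest and largest indices shows that $y$ does too. By (E2), there is a conjugator of length $O(n_k)$.

Now suppose $g=(x,z)\in N$. If $x=0$, then $g=h$. Otherwise $|r|\le2M$, and $a^rha^{-r}=(x,z')$ with
$$\omega(x,y)=z+z'\in\langle c_0,\dots,c_k\rangle.$$
Here $z'$ is also the $Z$-coordinate of $h$, and the membership holds because $2M<n_{k+1}$. Divide the basis vectors $b$ of $V$ into three types, according to their index $j$.

1. If $|j|\le M+n_k$, then $\omega(x,b)\in\langle c_1,\dots,c_k\rangle$. It can involve $c_k$ only if $x$ involves some $f_i$.
2. If $b=e_j$ and $\big||j|-L_k\big|\le M$, then $\omega(x,b)\in\langle c_k\rangle$.
3. In all other cases, $\omega(x,b)\in\langle c_l:l>k\rangle$.

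The terms of $y$ of type 3 contribute zero in total, so we delete them. The terms of type 2 contribute 0 or $c_k$ in total. We delete them all in the first case, and keep just one that contributes $c_k$ in the second. Then (E2) and (E3) give the first bound.

Suppose now that $A<4/\mu$ and that a term of type 2 remains. If $x$ involves some $f_i$, take the largest such $i$. Then $\omega(x,f_{i+n_k})=c_k$. We replace the remaining term by $f_{i+n_k}$ and obtain a conjugator of length $O(n_k)$.

If $x$ involves no $f_i$, then $z+z'$ involves $c_k$. So one of $g,h$ has nonzero $c_k$-coordinate. Consider the expansion of its geodesic word. Since $2M<L_k$, this coordinate counts, modulo 2, the pairs consisting of an occurrence of some $f_j$ and a later occurrence of $f_{j+n_k}$. The count is therefore odd for some $j$.

Each of $f_j$ and $f_{j+n_k}$ occurs an even number of times. If their occurrences formed at most three alternating blocks, one of the two would occupy a single block of even size, and the count would be even. Hence there are at least four blocks.

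The values of $\sigma$ on prefixes of the word form a closed walk with steps of size at most $\mu$. By (E1), this walk has total variation at least $4n_k-O(1)$. So the word has length at least $4n_k/\mu-O(1)>An_k$, a contradiction. ∎

### Conclusion

The element $e_{L_k}$ conjugates $e_0$ to $e_0c_k$. Since $c_0$ is central in $H$, exactly the same elements of $H$ conjugate $e_0$ to $e_0c_k$ and $e_0c_0$ to $e_0c_0c_k$.

*Case $\mu'>\mu$.* By (E3), there is $A<4/\mu$ with $|e_0|_X+|e_0c_k|_X\le An_k$ for large $k$. Lemmas 7.1 and 4.1(a), together with (1), give
$$\mathrm{PCL}_{G,X}(An_k)\ge2L_k/\mu'-O(n_k).$$
By Lemma 7.2, $\mathrm{CLF}_{H,Y}(An_k)=O(n_k)$.

*Case $\mu'=\mu$.* By (E3), there is $A$ such that $e_0c_k$ and $e_0c_0c_k$ have total $X$-length at most $An_k$. Lemmas 7.1 and 4.1(c), together with (1), give
$$\mathrm{PCL}_{G,X}(An_k)\ge4L_k/\mu-O(n_k).$$
By Lemma 7.2, $\mathrm{CLF}_{H,Y}(An_k)\le2L_k/\mu+O(n_k)$.

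Since $n_k=o(L_k)$, Theorem C follows in both cases. ∎

## 8. Proof of Theorem D

**(1)** Fix a generating set $S$ of $\Sigma$ and a point $o\in\mathbb H^2$. Fix $g\ne1$ in $\Sigma$, with axis $\mathcal A$ and translation length $T$. Let $\beta$ be a fixed $g$-path, with label $v$.

Choose $\zeta\in\mathbb H^2$ at distance $r$ from $\mathcal A$. The arc from $\zeta$ to $g\zeta$ on the curve equidistant from $\mathcal A$ has length $T\cosh r$. Subdivide it into $O(e^r)$ pieces of length at most 1. Approximate the subdivision points, to within a bounded distance, by orbit points $x_io$, choosing the last to be $gx_0o$. Joining successive $x_i$ by geodesics gives a $g$-path $\alpha_r$ of length $O(e^r)$. Let $u_r$ be its label.

Every vertex $x$ of $\alpha_r$ satisfies $d_{\mathbb H^2}(xo,\mathcal A)\ge r-O(1)$. The centraliser of $g$ preserves $\mathcal A$, so every vertex $y$ of $C_\Sigma(g)\beta$ satisfies $d_{\mathbb H^2}(yo,\mathcal A)=O(1)$. The orbit map is Lipschitz, so (5) gives a constant $C$ with
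$$\ell(u_r)\le Ce^r,\qquad\mathrm{pcl}(u_r,v)\ge r/C-C.\tag{12}$$
Thus $\mathrm{PCL}^\infty_{\Sigma,S}\succeq\log n$. Theorem B with $m=0$ gives the reverse inequality. For large $r$, both words are $Ce^r$-quasi-geodesic, so (12) also shows that the order $\log\lambda$ is attained.

**(2)** Write $H=\Sigma\times\langle z\rangle$, and put
$$X=S\cup\{z^{\pm1}\},\qquad Y=X\cup\{sz^{\pm1}:s\in S\}.$$
For either set, pcl of a conjugate pair of words equals pcl of their projections to $\Sigma$. Indeed, $z$ is central, projection does not increase length, and the cyclic permutations of a word project onto those of its projection.

Almost geodesic words on $X$ project to almost geodesic words on $S$. So $\mathrm{PCL}^+_{H,X}$ is bounded, by Theorem B(1) for $\Sigma$. Also,
$$\mathrm{PCL}_{H,Y}\le\mathrm{PCL}^\infty_{\Sigma,S}\preceq\log n.$$

For the lower bound, replace each letter $s$ of $u_r$ and $v$ by the letter $sz$. Append letters $z$ to the shorter word until the lengths agree. The resulting words are conjugate in $H$. They are geodesic on $Y$, because their $z$-exponents equal their lengths. By (12), $\mathrm{PCL}_{H,Y}\succeq\log n$.

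**(3)** In $G=H*\langle t\rangle$, put
$$X'=X\cup\{t^{\pm1}\}\cup\{(sz^2t)^{\pm1}:s\in S\}.$$
Then $X'\cap H=X$. Replace each letter $s$ of $u_r$ and $v$ by the two letters $(sz^2t)\,t^{-1}$, and pad with letters $z$ to equal length. The resulting words are conjugate.

Consider the homomorphism $G\to\mathbb Z$ given by $\Sigma\mapsto0$, $z\mapsto1$ and $t\mapsto-1$. It has absolute value at most 1 on $X'$, and value 1 on every letter used. So both words are geodesic.

The retraction $G\to\Sigma$ killing $z$ and $t$ does not increase length. It sends cyclic permutations of these words to cyclic permutations of $u_r$ and $v$. By (12), $\mathrm{PCL}_{G,X'}$ is unbounded. ∎
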